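# A Bogomolov-type bound that grows with the Faltings height

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound from below the essential minimum of an irreducible ample divisor on an abelian variety $A$. If $A$ ranges over the abelian varieties of given dimension containing a fixed non-zero polarised one, the bound is linear in the Faltings height of $A$ and has the optimal exponent in the degree, up to $\eta$. We deduce that a curve of degree $D$ and genus at least $2$ in $E\times E'$ has $O(D^{2+\eta})$ torsion points, uniformly in the elliptic curve $E$.

## 1. Introduction

Varieties are defined over $\overline{\mathbb Q}$ unless another field is named. Let $A$ be an abelian variety of dimension $g$ and $L$ a symmetric ample line bundle on it. We write $\hat h_L$ for the Néron–Tate height, and put $\deg_LY=L^{\dim Y}\cdot Y$ and $\chi(L)=L^g/g!$. The stable Faltings height is $h_F(A)$, and $h^+(A)=\max\{1,h_F(A)\}$.

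The *essential minimum* $\mu_L(Y)$ of an irreducible $Y\subseteq A$ is the infimum of the $\theta$ for which the points of height at most $\theta$ are Zariski dense in $Y$. Ullmo [Ull98] and Zhang [Zha98] proved that it vanishes only for torsion cosets. This theorem has been made quantitative in two directions.

In the first, $A$ is fixed and one seeks the best dependence on the degree. For $Y$ not contained in a proper coset, Galateau [Gal10] proved
$$\mu_L(Y)\ge c(A,L,\eta)\,(\deg_LY)^{-\frac1{\operatorname{codim}Y}-\eta},$$
provided $A$ has a positive density of ordinary primes. Checcoli, Veneziano and Viada [CVV12] deduced a bound for subvarieties of cosets, with the degree of the coset in the numerator.

In the second, $A$ varies. David and Philippon [DP07] conjectured that the lower bound grows linearly with the height of $A$. They proved such a bound for powers of an elliptic curve, with a larger power of the degree. The gap principle of Gao, Ge and Kühne [GGK21] gives $\mu_L(Y)\ge c\,h^+(A)$ when $Y$ generates $A$ and has finite stabiliser. Here $c$ is an unspecified function of $g$ and $\deg_LY$. Lin, Lu and Yap [LLY26] have given another proof.

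We know of no earlier bound with both the right exponent and the linear growth. Our main theorem gives both for hypersurfaces, as long as one abelian subvariety of $A$ stays bounded.

**Theorem 1.1.** *For $g\ge2$ and $\eta>0$ there is $c(g,\eta)>0$ with the following property. Let $A$ be an abelian variety of dimension $g$, with a symmetric ample line bundle $L$ and an abelian subvariety $B\neq0$. Then every irreducible hypersurface $Z\subset A$ with finite stabiliser satisfies*
$$\mu_L(Z)\ \ge\ c(g,\eta)\,\frac{h^+(A)}{\max\{h^+(B),\log\deg_LB\}}\cdot\frac{\deg_LA}{(\deg_LZ)^{1+\eta}}.$$

No hypothesis is made on ordinary primes, on the reduction of $A$ or on its field of definition. For example, one may fix $B$ and take $A=A'\times B$ with a product polarisation and $A'$ arbitrary. Pulling back by multiplication maps shows that $1+\eta$ cannot be replaced by a number smaller than $1$.

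The theorem has the following application.

**Theorem 1.2.** *For $\eta>0$ there is $C(\eta)>0$ with the following property. Let $E,E'$ be elliptic curves with $h^+(E')\le h^+(E)$, and let $L$ be the product principal polarisation. Let $Z\subset E\times E'$ be an irreducible curve which is not a coset. Then the number of $x\in Z(\overline{\mathbb Q})$ with*
$$\hat h_L(x)\le \frac{h^+(E)}{C(\eta)\,h^+(E')\,(\deg_LZ)^{1+\eta}}$$
*is at most $C(\eta)\,h^+(E')\,(\deg_LZ)^\eta\,(Z\cdot Z)$.*

Note that $Z\cdot Z\le(\deg_LZ)^2/2$. For fixed $E'$ the count is optimal up to $\eta$: if $Z_0$ is a smooth ample curve through the origin, then $[n]^{-1}Z_0$ has at least $n^4$ torsion points and self-intersection $n^4Z_0^2$. Earlier bounds either have the optimal exponent and a constant depending on the abelian variety (Galateau and Martínez [GM17]), or are uniform with an unspecified dependence on the degree [GGK21].

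Both theorems rest on a result about rational functions. For $f\in\overline{\mathbb Q}(A)$, let $\hat h(f)$ be the infimum of the $T\ge0$ such that the Weil height $h(f(x))$ is at most $T$ for all torsion points $x$ in some dense open subset of $A$.

**Theorem 1.3.** *For $g\ge1$ and $\eta>0$ there is $C(g,\eta)$ with the following property. If $f$ is a rational function with ample polar divisor $D$ on an abelian variety $A$ of dimension $g$, then*
$$h_F(A)\le C(g,\eta)\,\chi(D)^\eta\,\bigl(1+\hat h(f)\bigr).$$

These results do not settle the conjecture of David and Philippon. We treat only codimension one. For simple $A$ the only choice is $B=A$, and the Faltings height then cancels from Theorem 1.1.

To prove Theorem 1.3 we map $A$ to an affine space by a bounded number of translates of $f$. The image $W$ has small height, but it need not be cut out by equations of small degree. So we pass to the larger variety $V$ cut out by its equations of degree about $\chi(D)^\eta$. The key step shows that $V$ still maps onto $A$. Since $V$ has small equations, it contains large analytic discs at every place. The Schwarz lemma then produces small tangent vectors of $A$, and these bound $h_F(A)$. Theorem 1.1 follows by taking for $f$ a logarithmic derivative, along $B$, of a function built from $Z$.

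Maps to projective space built from translates also occur in [LLY26], in the case of good reduction. The choice of $V$ is inspired by the descent of Amoroso and Viada [AV09], and the construction of the map to $A$ by canonical base arguments in model theory.

Section 2 collects the preliminaries, including a lower bound that depends only on the dimension. Section 3 constructs $V$ and proves Theorem 1.3. Section 4 proves the main theorem, and Section 5 proves Theorem 1.2.

## 2. Preliminaries

We work over a number field $k$, enlarged whenever needed, over which all abelian varieties are semistable. Sums $\sum_v$ over the places of $k$ carry the weights $[k_v:\mathbb Q_v]/[k:\mathbb Q]$, and arithmetic intersection numbers are normalised accordingly. Constants implied by $\ll$, $\gg$ and $O(\cdot)$ depend only on $g$ and $\eta$. Translation by $x$ is $t_x$. An effective divisor on $A$ is ample exactly when its stabiliser is finite.

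A non-zero vector $y$ in a Hermitian vector bundle $\mathcal E$ has height $h(y)=\sum_v\log\|y\|_v$. If $\mathcal E$ has rank $r$, the absolute Minkowski theorem ([Zha95a], [GR13]) gives a non-zero $y\in\mathcal E\otimes\overline{\mathbb Q}$ with
$$h(y)\le-\widehat{\deg}(\mathcal E)/r+\log r+1.\tag{2.1}$$

### 2.1. Heights of hypersurfaces

Line bundles on $A$ are rigidified and carry their canonical adelic metrics. Let $dx_v$ be the canonical probability measure on the analytification of $A$ at $v$. At infinite places it is the Haar measure. At finite places it is the Haar measure of the skeleton [Gub10]. The skeleton meets no proper subvariety. The valuations given by components of special fibres of Néron models, over finite extensions of $k_v$, are dense in it. Galois orbits of generic sequences of torsion points equidistribute to $dx_v$ [Yua08].

For an effective divisor $Z=\operatorname{div}F$, put
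$$m(Z)=\sum_v\int\log\|F\|_v\,dx_v .$$
The Mahler formula [CT09] gives $\bar L^g\cdot Z=m(Z)\deg_LA$ for every symmetric ample $L$. Thus $m$ is additive, non-negative and invariant under torsion translations. For irreducible $Z$, Zhang's inequality [Zha95b] gives
$$\mu_L(Z)\ge\frac{m(Z)\deg_LA}{g\deg_LZ}.\tag{2.2}$$

### 2.2. Tangent vectors

Let $M$ be ample. We norm $\operatorname{Lie}A$ by the Néron lattice at finite places and by the Riemann form of $M$ at infinite places. For the latter, $A$ has volume $\chi(M)$. So the definition of the Faltings height gives
$$\widehat{\deg}(\operatorname{Lie}A)=-h_F(A)-\tfrac12\log\chi(M)+O(1).\tag{2.3}$$

**Lemma 2.1.** *Let $B\ne0$ be an abelian subvariety of $A$. There is a non-zero $\partial\in\operatorname{Lie}B$ with $\|\partial\|_v\le1$ at finite places and $\log^+\|\partial\|_v\ll h^+(B)+\log\chi(M|_B)$ at infinite places.*

*Proof.* By (2.1) and (2.3) for $B$, some $\partial$ has $h(\partial)\ll h^+(B)+\log\chi(M|_B)$. Every ideal becomes principal in a finite extension, so we can rescale $\partial$ to have norm $1$ in $\operatorname{Lie}B$ at all finite places. By Dirichlet's unit theorem, multiplying by a suitable root of a unit gives $\log\|\partial\|_v\le h(\partial)+1$ at all infinite places. The inclusion into $\operatorname{Lie}A$ does not increase norms. ∎

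The next lemma is a form of the Schwarz lemma. Its non-archimedean part is well known; compare [Che94].

**Lemma 2.2.** *Let $\gamma$ be a $k_v$-analytic map from the disc $|\tau|<r$ to $A$. If $v$ is finite, then $\|\gamma'(0)\|_v\le1/r$. If $v$ is infinite, then $\pi r^2\|\gamma'(0)\|_v^2\le\int\gamma^*c_1(M)$.*

*Proof.* At an infinite place, use that $\|\gamma'\|^2$ is subharmonic.

At a finite place, let $\omega$ be a Néron differential and write $\gamma^*\omega=a(\tau)\,d\tau$. Take $\varpi$ in a finite extension $k'$ of $k_v$ with $0<|\varpi|<r$. Let $\mathcal O$ be the complete valuation ring at the Gauss point of the disc $|\tau|\le|\varpi|$. It has ramification index one over $\mathcal O_{k'}$, so $\gamma$ defines an $\mathcal O$-point of the Néron model [BLR90, §7.2]. Hence $\gamma^*\omega\in\mathcal O\,d(\tau/\varpi)$, and the maximum principle gives $|\varpi a(0)|\le1$. Let $|\varpi|\to r$. ∎

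### 2.3. Interpolation

Here the ground field $\mathbb F$ is any algebraically closed field of characteristic zero. For $V\subseteq\mathbb A^n$, let $I_\Delta(V)$ be the space of polynomials of degree at most $\Delta$ vanishing on $V$. Let $H_V(\Delta)$ be its codimension among all polynomials of degree at most $\Delta$. We use two known facts.

- If $V$ is irreducible of dimension $d$, then $H_V(\Delta)\le\deg V\binom{\Delta+d}{d}$ [Cha89].
- A set of isolated zeros of a system of degree at most $\delta$ imposes independent conditions on polynomials of degree at most $n\delta$ [CP99, Corollaire 3].

**Lemma 2.3.** *Let $V\subseteq\mathbb A^n$ be an irreducible component of the zero set of polynomials of degree at most $\delta$, and let $\Delta\ge13n^2\delta$. Let $U\subseteq I_\Delta(V)$ be a subspace of codimension at most $H_V(\Delta)/2$. Then the differentials of the elements of $U$ span the conormal space of $V$ at its generic point.*

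*Proof.* Put $d=\dim V$. Choose general linear coordinates $(t,u')$, with $t=(t_1,\dots,t_d)$. Then $V$ defines a maximal ideal $\mathfrak m$ of $R=\mathbb F(t)[u']$, of residue degree $\deg V$, and the conormal space is $\mathfrak m/\mathfrak m^2$.

The geometric points of $\operatorname{Spec}R/\mathfrak m$ are isolated zeros of the given system. So they have Lagrange polynomials of degree at most $n\delta$. Squaring these and multiplying by linear polynomials, we see that $R/\mathfrak m^2$ is spanned by monomials in $u'$ of degree at most $b=2n\delta+1$.

If the conclusion fails, then $R/(\mathfrak m^2+UR)$ has dimension at least $2\deg V$ over $\mathbb F(t)$. Choose $2\deg V$ monomials of degree at most $b$ that are independent there, and multiply them by the monomials in $t$ of degree at most $\Delta-b$. The products are independent modulo $U$, so
$$2\deg V\binom{\Delta-b+d}{d}\le\frac32H_V(\Delta)\le\frac32\deg V\binom{\Delta+d}{d}.$$
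But the ratio of the two binomial coefficients is at least $1-db/\Delta>3/4$. ∎

### 2.4. A bound depending only on the dimension

When $h_F(A)$ is small we need the following proposition. The use of the Hodge index theorem for such bounds goes back to Zhang [Zha95b]; for the square of a curve, see Wilms [Wil21].

**Proposition 2.4.** *If $g\ge2$ and $Z\subset A$ is an irreducible ample divisor, then $m(Z)\gg1$.*

*Proof.* Put $d=g-1$, and let $M$ be symmetric and numerically equivalent to $Z$. Let $X\to Z$ be a resolution on which the Gauss map $\nu:X\to\mathbb P^{g-1}$ is a morphism. This map is given by sections of $\mathcal O(Z)|_Z$, so
$$\nu^*\mathcal O(1)\cdot M^{d-1}\le M^d\cdot Z.\tag{2.4}$$

On $X\times X$ put $\bar S=\mathrm{pr}_1^*\bar M+\mathrm{pr}_2^*\bar M$ and $\bar P=(x+y)^*\bar M-\bar S$. The classes $\bar S$ and $\bar S\pm\bar P=(x\pm y)^*\bar M$ are nef. Hence, with $\sigma=S^{2d}$,
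$$|\bar P^{\,i}\cdot\bar S^{\,2d+1-i}|\ll\bar S^{2d+1}\ll m(Z)\,\sigma\qquad(0\le i\le2d+1).\tag{2.5}$$

Fix an infinite place. Represent $\nu(x)$ by a unit normal vector, and put $\psi(x,y)=|\langle\nu(x),\nu(y)\rangle|^2$. Let $\mathbf E$ denote the mean for the probability measure $c_1(\bar S)^{2d}/\sigma$. Since $Z$ is cohomologous to $c_1(M)$, the mean of the projector $\nu\nu^*$ is $\mathrm{Id}/g$. Therefore $\mathbf E\psi=1/g$.

Next, $\mathbf E\psi^2$ is the squared Hilbert–Schmidt norm of the mean of $(\nu\nu^*)^{\otimes2}$. This mean is an operator of trace one on $\operatorname{Sym}^2\mathbb C^g$. So
$$\mathbf E\psi^2-(\mathbf E\psi)^2\ge\frac2{g(g+1)}-\frac1{g^2}>0.\tag{2.6}$$

In orthonormal frames of $T_xZ$ and $T_yZ$, the form $c_1(\bar P)$ has matrix $\begin{pmatrix}0&C\\C^*&0\end{pmatrix}$, with $\operatorname{tr}CC^*=g-2+\psi$. So, as forms,
$$PS^{2d-1}=0,\qquad P^2S^{2d-2}=-\frac{g-2+\psi}{d(2d-1)}\,S^{2d}.$$
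Put
$$\bar\Omega=(2\bar S+\bar P)\bar S^{2d-2},\qquad\bar H=\bar P+\frac{g-2+1/g}{2d(2d-1)}\,\bar S.$$
Then, as forms,
$$H\,\Omega=-\frac{\psi-1/g}{d(2d-1)}\,S^{2d}.\tag{2.7}$$
In particular the geometric intersection number $H\cdot\Omega$ is zero.

Let $\bar\Psi$ be the trivial bundle with $\|1\|=e^{-\psi}$ at the infinite places. The factors of $\bar\Omega$ are nef, with big underlying bundles. By the Hodge index theorem [YZ17], the pairing defined by $\bar\Omega$ is therefore negative semidefinite on integrable classes of $\Omega$-degree zero. Hence
$$(\bar H\bar\Psi\bar\Omega)^2\le|\bar H^2\bar\Omega|\cdot|\bar\Psi^2\bar\Omega|.$$
The left side is $\gg\sigma^2$ by (2.6) and (2.7), and $|\bar H^2\bar\Omega|\ll m(Z)\sigma$ by (2.5). Finally, $\psi$ is pulled back from a fixed smooth function on $\mathbb P^{g-1}\times\mathbb P^{g-1}$. So $\pm dd^c\psi$ is bounded by a constant times the sum of the two Fubini–Study forms, and (2.4) gives $|\bar\Psi^2\bar\Omega|\ll\sigma$. ∎

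## 3. Translates of a rational function

In this section $f$ has ample polar divisor $D$, and $\chi=\chi(D)$. For $\xi\in A^n$ put
$$\Phi_\xi:A\dashrightarrow\mathbb A^n,\qquad x\mapsto\bigl(f(x+\xi_1),\dots,f(x+\xi_n)\bigr),$$
and let $W_\xi$ be the closure of the image.

**Proposition 3.1.** *There are positive integers $n,\delta,\Delta,e,\Theta$ with*
$$n\ll1,\qquad13n^2\delta\le\Delta\ll\chi^\eta,\qquad\log\Theta\ll\log2\chi,$$
*and an ample class $\lambda$ on $A$, such that the following holds for all $\xi$ in a dense open subset of $A^n$. There are an irreducible $V\subseteq\mathbb A^n$ containing $W_\xi$, of some dimension $d$, and a rational map $\alpha:V\dashrightarrow A$, such that:*

1. *$V$ is a component of the zero set of polynomials of degree at most $\delta$;*
2. *$I_{n\Delta}(V)=I_{n\Delta}(W_\xi)$;*
3. *$V$ is smooth at the generic point of $W_\xi$, and $\alpha\circ\Phi_\xi=[e]$;*
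4. *$\alpha^*\lambda$ has degree at most $\Theta$ on the generic fibre of every dominant coordinate projection $V\to\mathbb A^{d-1}$.*

By spreading out, it suffices to treat the generic point $\xi$. For (4), note that the degree is an intersection number on a resolution. We prove the generic case in the next three subsections.

### 3.1. The choice of $V$

Put $s=g+\lceil1/\eta\rceil$ and $N=3s+2$. Let $x,\xi_1,\dots,\xi_N$ be independent generic points of $A$. For $i\le N$ put
$$\mathbb F_i=\overline{\mathbb Q}(\xi_1,\dots,\xi_i),\qquad\mathbb K_i=\mathbb F_i(x).$$
Let $W_i\subseteq\mathbb A^i$ be the variety attached to $(\xi_1,\dots,\xi_i)$. Its generic point is
$$w_i=\bigl(f(x+\xi_1),\dots,f(x+\xi_i)\bigr).$$
A polynomial of degree at most $\Delta$ in these functions has poles bounded by $\Delta\sum_{l\le i}t_{\xi_l}^*D$. Hence, for every $\Delta\ge1$,
$$H_{W_i}(\Delta)\le(N\Delta)^g\chi.\tag{3.1}$$

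Let $\delta_0=\lceil\chi^\eta\rceil+(s+1)!\,N^g$ and $\delta_j=(13N^3)^j\delta_0$. Let $X_{i,j}$ be the zero set of $I_{\delta_j}(W_i)$. Let $d_{i,j}$ be the largest dimension of a geometric component of $X_{i,j}$ containing $W_i$. These dimensions are non-increasing in $j$. So there is $j\le N^2$ with $d_{i,j}=d_{i,j+1}$ for all $i\le N$. Put
$$\delta=\delta_j,\qquad\Delta=13N^2\delta,\qquad d_i=d_{i,j}.$$

Let $V_i$ be a component of $X_{i,j+1}$ of dimension $d_i$ containing $W_i$. It is also a component of $X_{i,j}$, and
$$I_{N\Delta}(V_i)=I_{N\Delta}(W_i).$$
By Lemma 2.3, some $i-d_i$ elements of $I_\Delta(W_i)$ have a maximal Jacobian minor that does not vanish on $V_i$. This minor has degree at most $N\Delta$, so it does not vanish on $W_i$ either. It follows that $V_i$ is smooth at $w_i$, with tangent space cut out by the differentials of $I_\Delta(W_i)$. It also follows that $V_i$ is the only component of $X_{i,j+1}$ containing $W_i$.

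This uniqueness has four consequences.

- $V_i$ is defined over $\mathbb F_i$.
- $V_i$ is unchanged when the $\xi_l$ and the coordinates are permuted simultaneously.
- $V_i$ is unchanged when all the $\xi_l$ are translated by the same $a\in A(\overline{\mathbb Q})$, because $W_i$ is.
- Forgetting the last coordinate maps $V_{i+1}$ into $V_i$.

We have $d_i\le s$. Otherwise (3.1) would give
$$\frac{\Delta^{s+1}}{(s+1)!}\le H_{V_i}(\Delta)\le(N\Delta)^g\chi\le N^g\Delta^s,$$
contrary to the choice of $\delta_0$.

Now let $s\le i<N$. The tangent space of $V_{i+1}$ at $w_{i+1}$ does not contain the last coordinate vector. If it did, by symmetry it would contain all $i+1>s$ coordinate vectors. Thus $V_{i+1}\to V_i$ is injective on this tangent space, and $d_{i+1}\le d_i$.

Among the $s+2$ numbers $d_s\ge d_{s+2}\ge\dots\ge d_{3s+2}$, two consecutive ones are therefore equal. So there is $n$, with $s<n<N$, such that both maps
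$$V_{n+1}\to V_n\to V_{n-1}\tag{3.2}$$
are étale at the points $w_{n+1}$ and $w_n$. We take $V=V_n$ and $d=d_n$. Properties (1) and (2), and the first half of (3), hold.

### 3.2. The map to $A$

For $i\in\{n-1,n,n+1\}$, write the function field of $V_i$ as $\mathbb E_i=\mathbb F_i(u_1,\dots,u_i)$. By (3.2) these fields form a tower. At each step, $\xi_{i+1}$ is generic over $\mathbb E_i$ and $u_{i+1}$ is algebraic over $\mathbb E_i(\xi_{i+1})$.

Choose local parameters $t_1,\dots,t_d$ on $V_{n-1}$ at $w_{n-1}$. They are also parameters at $w_n$ and $w_{n+1}$. Taylor expansion gives compatible embeddings
$$\mathbb E_i\subset\Lambda_i:=\mathbb K_i((t_1))\cdots((t_d)),$$
under which $u_l$ is a power series with constant term $f(x+\xi_l)$.

Let $Y\subset A\times\mathbb P^1$ be the Zariski closure over $\mathbb E_n$ of the point $(\xi_{n+1},u_{n+1})$. It is a divisor dominating $A$.

**Lemma 3.2.** *The divisor $Y$ is defined over $\mathbb E_n\cap\Lambda_{n-1}$.*

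*Proof.* Let $\mathbb E'$ be the algebraic closure of $\mathbb E_{n-1}$ in $\mathbb E_n$. The invariant derivations in the variable $\xi_n$ act on $\Lambda_n$ coefficientwise, and their common kernel is $\Lambda_{n-1}$. They kill $\mathbb E_{n-1}$, hence also $\mathbb E'$. So $\mathbb E'\subset\Lambda_{n-1}$.

Let $Y'$ be the Zariski closure of $(\xi_n,u_n)$ over $\mathbb E'$. Its function field is $\mathbb E_n$, so it is geometrically irreducible of dimension $g$.

Exchanging $\xi_n$ and $\xi_{n+1}$ gives an automorphism of $\Lambda_{n+1}$ that fixes $\Lambda_{n-1}$. By the symmetry of $V_{n+1}$ and (3.2), it exchanges $u_n$ and $u_{n+1}$. Therefore $(\xi_{n+1},u_{n+1})$ also lies on $Y'$. Thus $Y\subseteq Y'_{\mathbb E_n}$, and equality holds by dimension. ∎

Let $\mathcal D$ be the restriction of $Y$ to $A\times\{\infty\}$. This is an effective divisor on $A_{\mathbb E_n}$. Let $\lambda$ be its Néron–Severi class.

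We claim that $\lambda$ is ample. The equation of $Y$ has the form $\sum s_lu^l=0$ with $s_l\in H^0(\mathcal O(\mathcal D))$. If $\lambda$ is not ample, the ratios of the $s_l$ are invariant under a non-zero abelian subvariety. Take an invariant derivation $\partial\ne0$ tangent to it, acting in the variable $\xi_{n+1}$. It kills these ratios, hence $u_{n+1}$, hence the constant term of $u_{n+1}$. So $\partial f=0$, which contradicts the ampleness of $D$.

The class of $\mathcal D$ defines a rational map $\alpha_0:V\dashrightarrow\operatorname{Pic}^\lambda A$. The target is a torsor under an abelian variety, so $\alpha_0$ is regular on the smooth locus of $V$. Put
$$\beta=\alpha_0(w_n)\in(\operatorname{Pic}^\lambda A)(\mathbb K_n).$$
We view $\beta$ as a morphism in the variables $(x,\xi_1,\dots,\xi_n)$.

By Lemma 3.2, $\alpha_0$ is a $\Lambda_{n-1}$-point of $\operatorname{Pic}^\lambda A$. Setting $t_d,\dots,t_1$ successively equal to zero specialises it to $\beta$. So $\beta$ is defined over $\mathbb K_{n-1}$, which means that it does not depend on $\xi_n$. The definition of $Y$ is symmetric in the indices $1,\dots,n$. Hence $\beta$ depends on none of the $\xi_l$, and we write $\beta=\beta(x)$.

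Let $a\in A(\overline{\mathbb Q})$. The substitution $x\mapsto x-a$, $\xi_l\mapsto\xi_l+a$ fixes every $w_i$ and $V_i$, and it replaces $Y$ by its translate by $a$. Therefore $\beta(x-a)=t_{-a}^*\beta(x)$. This gives
$$\beta(x)=t_x^*\mathcal N,\qquad\text{where }\mathcal N=\beta(0).$$

Put $e=\chi(\lambda)^2$, the order of the group of $x$ with $t_x^*\mathcal N\simeq\mathcal N$. There is a morphism $\operatorname{Pic}^\lambda A\to A$ sending $t_x^*\mathcal N$ to $ex$. Let $\alpha$ be its composite with $\alpha_0$. Then $\alpha\circ\Phi_\xi=[e]$, which proves (3).

### 3.3. Degrees

Put $H=H_{W_{n+1}}(\Delta)$. The space $I_\Delta(W_{n+1})$ is cut out by evaluation at the images of $H$ suitable points $x_1,\dots,x_H\in A(\overline{\mathbb Q})$. By Cramer's rule, it is spanned by polynomials whose coefficients, as functions of $\xi_{n+1}$, are sections over $\mathbb F_n$ of
$$\mathcal M=\mathcal O\Bigl(\Delta\sum_lt_{x_l}^*D\Bigr).$$

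By (3.2), one of these polynomials has non-zero derivative in the last variable at $w_{n+1}$. Substitute $u_1,\dots,u_n\in\mathbb E_n$ into it. We get a non-zero polynomial in the last variable that vanishes on $Y$. Its leading coefficient $Q$ is a non-zero section of $\mathcal M$, polynomial of degree at most $\Delta$ in $u_1,\dots,u_n$, and
$$\mathcal D\le\operatorname{div}Q.$$
Effective divisors on $A$ are nef, so $\chi(\lambda)\le(\Delta H)^g\chi$. With (3.1) this gives $\log e\ll\log2\chi$.

Let $\Gamma$ be the smooth projective model of a geometric component of a generic fibre as in (4), and let $\deg\Gamma$ be the degree of that component in $\mathbb A^n$. The closure of $\mathcal D$ in $\Gamma\times A$ has degree at most $\Delta\deg\Gamma$ on the curves $\Gamma\times\{z\}$.

On a finite cover $\Gamma'$ of $\Gamma$ we can write $\alpha_0(p)=t_{\gamma(p)}^*\mathcal N$ with $\gamma:\Gamma'\to A$. Then $\alpha=e\gamma$. By the seesaw principle, on $\Gamma'\times A$ we have
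$$\mathcal O(\mathcal D)\simeq(z+\gamma(p))^*\mathcal N\otimes\mathrm{pr}_1^*\mathcal G$$
for a line bundle $\mathcal G$ on $\Gamma'$. Restricting to a general curve $z=z_0-\gamma(p)$ shows that $\deg\mathcal G\ge0$. Restricting to $\Gamma'\times\{z\}$ then gives
$$\deg\gamma^*\lambda\le[\Gamma':\Gamma]\,\Delta\deg\Gamma.$$
Sum over the components of the fibre and use Bézout's bound $\deg V\le\delta^n$. This gives (4) with $\Theta=e^2\Delta\delta^n$, and completes the proof of Proposition 3.1. ∎

### 3.4. Proof of Theorem 1.3

Put $T=1+\hat h(f)$, which we may assume finite. Apply Proposition 3.1 at a torsion point $\xi$, and write $W=W_\xi$ and $H=H_W(\Delta)=H_V(\Delta)$. The points $\Phi_\xi(x)$ of height at most $nT$ are Zariski dense in $W$.

*Small equations.* The space $I_\Delta(V)=I_\Delta(W)$ is cut out by evaluation at $H$ of these points. Each evaluation is a linear form of height at most
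$$\theta=n\Delta T+\log\binom{\Delta+n}{n}\ll\Delta T.$$
Let $U\subseteq I_\Delta(V)$ be spanned by the polynomials of height at most $4\theta$. We claim that $U$ has codimension at most $H/2$ in $I_\Delta(V)$.

Suppose not. Choose monomials that form a basis of the polynomials of degree at most $\Delta$ modulo $U$. Their span meets $I_\Delta(V)$ in a space of dimension greater than $H/2$ and of height at most $H\theta$. By (2.1), this space contains a non-zero polynomial of height at most $4\theta$. That polynomial lies in $U$, a contradiction.

By Lemma 2.3, there are $P_1,\dots,P_{n-d}\in I_\Delta(V)$ of height at most $4\theta$ with a maximal Jacobian minor $J$ that does not vanish on $V$. After reordering, we may assume that $J$ is taken in the last $n-d$ variables. By property (2), $J$ does not vanish on $W$. Choose a point $w=\Phi_\xi(x)$, with $\Phi_\xi$ regular at $x$, such that $J(w)\neq0$ and $h(w)\le nT$.

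*Large discs.* Write points of $\mathbb A^n$ as $w+(t,y)$, with $t\in\mathbb A^d$. Multiply the system $P=0$ by the inverse of its Jacobian matrix in $y$ at $w$. It becomes
$$y=G(t,y),\qquad G(0,0)=0,\quad\partial_yG(0,0)=0.$$
Here $G$ has degree at most $\Delta$, and its tuple of coefficients has affine height $\ll\Delta T$.

For finite $v$, let $M_v$ be the maximum of $1$ and the absolute values of these coefficients. For infinite $v$, let $M_v$ be $2$ plus $2\Delta$ times the sum of those absolute values. Then $\sum_v\log M_v\ll\Delta T$.

For $|t|<r_v:=M_v^{-2}$, in the maximum norm, the map $y\mapsto G(t,y)$ is a contraction on the ball $|y|\le M_v|t|$. Its fixed point is an analytic function $y(t)$, and $1-\partial_yG$ is invertible along it. So $t\mapsto w+(t,y(t))$ maps the polydisc of radius $r_v$ into the smooth locus of $V$, where $\alpha$ is regular. Let $\gamma(t)$ be the composite with $\alpha$, and put
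$$\partial_i=\frac{\partial\gamma}{\partial t_i}(0)\in\operatorname{Lie}A.$$
These are algebraic vectors, independent of $v$.

*Small tangent vectors.* Use the norms given by $\lambda$. At finite places, Lemma 2.2 gives $\|\partial_i\|_v\le1/r_v$.

At an infinite place, fix the coordinates other than $t_i$ at small algebraically independent values. The resulting disc embeds in a generic fibre as in property (4). So its image under $\alpha$ has area at most $\Theta$. Apply Lemma 2.2 and let the fixed values tend to zero. This gives $\|\partial_i\|_v\le\Theta^{1/2}/r_v$.

Hence every non-zero $\partial_i$ satisfies
$$h(\partial_i)\ll\Delta T+\log2\chi\ll\chi^\eta T.$$
Since $\alpha\circ\Phi_\xi=[e]$, the $\partial_i$ span $\operatorname{Lie}A$. Choose a basis among them. Hadamard's inequality and (2.3) give
$$h_F(A)\le-\widehat{\deg}(\operatorname{Lie}A)+O(1)\ll\chi^\eta T.\qquad∎$$

## 4. The proof of the main theorem

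We first attach to a divisor a function of small height, and then apply Theorem 1.3. A quotient of translates of an equation of $Z$ is not suitable, because its absolute value may oscillate by much more than $m(Z)$. As in Nevanlinna's lemma, a logarithmic derivative removes the oscillation.

**Proposition 4.1.** *Let $Z\subset A$ be an irreducible ample divisor, and norm $\operatorname{Lie}A$ by $\mathcal O(Z)$. Let $\partial\in\operatorname{Lie}A$ be non-zero, with $\|\partial\|_v\le1$ at finite places and $\log^+\|\partial\|_v\le b$ at infinite places. Then there is a rational function $f$ with ample polar divisor $D$ such that*
$$\chi(D)\le6^g\chi(Z),\qquad\hat h(f)\le6m(Z)+2b+O(1).$$

*Proof.* Choose a torsion point $a$ outside the stabiliser of $Z$. Let $R$ be a function with divisor $t_a^*Z+t_{-a}^*Z-2Z$, and put
$$f=\partial(\partial R/R).$$
The field $\partial$ is not tangent to $Z$, because the stabiliser is finite. So $f$ has a double pole along $Z$, and
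$$2Z\le D\le Z':=2(Z+t_a^*Z+t_{-a}^*Z).$$
This gives the assertions on $D$.

Let $F$ be the canonical section of $\mathcal O(Z')$. Then $fF$ is also a regular section. For a torsion point $x\notin Z'$ we have $\sum_v\log\|F(x)\|_v=0$, where $v$ runs over the places of a field of definition of $x$. Hence
$$h(f(x))=\sum_v\log\max\{\|F(x)\|_v,\|(fF)(x)\|_v\}.$$
Outside a fixed finite set of places of $k$, the terms are non-positive. At each remaining place they are upper semicontinuous in $x$. Equidistribution of generic sequences of torsion points therefore gives
$$\hat h(f)\le m(Z')+\sum_v\int\log^+|f|_v\,dx_v,\qquad m(Z')=6m(Z).\tag{4.1}$$

Let $v$ be finite. Consider the local ring at the generic point of a component of the special fibre of a Néron model. There $R$ is a constant times a unit, and $\partial$ preserves the ring. So $|f|_v\le1$ at the corresponding valuation. By density, $|f|_v\le1$ on the skeleton, and the integral in (4.1) vanishes.

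Let $v$ be infinite, and view $\varphi=\log|R|$ as a periodic function on $\mathbb C^g$. By the Poincaré–Lelong formula, the Laplacian of $\varphi$ is a measure whose total variation on a fundamental domain is $\ll Z^g\ll\operatorname{vol}A$.

We use the weak-type inequality of Calderón and Zygmund [Ste70]. If $u$ is compactly supported and its Laplacian has total variation $K$, then the set of points where $u$ is smooth and $|\nabla^2u|>\tau$ has volume $\ll K/\tau$. Apply this to $\varphi(z)\rho(z/r)$, for a fixed cut-off function $\rho$, and let $r\to\infty$. The terms involving derivatives of $\rho$ have mass $o(r^{2g})$. Since $f=2\partial^2\varphi$, the set where $|f|>\tau\|\partial\|_v^2$ has Haar measure $\ll1/\tau$. So the integral in (4.1) is at most $2b+O(1)$. ∎

*Proof of Theorem 1.1.* The eigenvalues of the Riemann form of $Z$, relative to that of $L$, have sum $g\deg_LZ/\deg_LA$. Hence
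$$\chi(Z)\le(\deg_LZ)^g,\qquad\chi(\mathcal O(Z)|_B)\le(g\deg_LZ)^g\deg_LB.$$
Put $h_B=\max\{h^+(B),\log\deg_LB\}$. Lemma 2.1 gives a derivation as in Proposition 4.1, with $b\ll h_B+\log\deg_LZ$.

Apply Theorem 1.3, with $\eta/2g$ in place of $\eta$, to the resulting function. We obtain
$$h^+(A)\ll(\deg_LZ)^\eta\,\bigl(m(Z)+h_B\bigr).$$
By Proposition 2.4, $m(Z)+h_B\ll h_B\,m(Z)$. Therefore
$$m(Z)\gg\frac{h^+(A)}{h_B\,(\deg_LZ)^\eta},\tag{4.2}$$
and (2.2) completes the proof. ∎

## 5. Small points on curves

We keep the notation of Theorem 1.2 and put $A=E\times E'$. The curve $Z$ is ample. Let $M$ be symmetric and numerically equivalent to $Z$. The following lemma is a standard application of Bost's slope method.

**Lemma 5.1.** *Let $q\ge12$ be an integer. If $Z$ has $qZ^2$ smooth points with $\hat h_M\le\epsilon$, then*
$$m(Z)\ll\epsilon+\frac{h^+(E)+\log(q\deg_LZ)}{q}.$$

*Proof.* Let $\Sigma$ be a set of $qZ^2$ such points, and let the integer $T$ tend to infinity. Moret-Bailly models make $\mathcal E=H^0(A,M^{qT})$ a Hermitian bundle, with $L^2$ norms at the infinite places ([Bos96, §4], [Gau06, §4]). It has these properties:

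- Its slope is $-\frac12h_F(A)+\frac14\log\chi(M^{qT})+O(1)$.
- At a finite place, a section of norm at most $1$ has canonical norm at most $1$ everywhere. Its first non-zero jet at any algebraic point is integral for the Néron lattice.

Let $\mathcal E'\subseteq\mathcal E$ consist of the sections vanishing to order $2T$ on $\Sigma$. This imposes at most $3qT^2Z^2$ conditions, while $\mathcal E$ has rank $q^2T^2Z^2/2$. So $\mathcal E'$ has relative codimension at most $6/q$.

Take $\partial_1\in\operatorname{Lie}E$ and $\partial_2\in\operatorname{Lie}E'$ from Lemma 2.1. Impose the conditions $\partial^\tau s(x)/\tau!=0$ one at a time, in order of increasing $|\tau|$. Each is a linear form, with values in the fibre of $M^{qT}$ at $x$, on the space cut out by the earlier conditions.

At finite places this form has norm at most $1$. At infinite places, apply Cauchy's inequality on the polydisc with radii $q^{-1/2}\|\partial_i\|_v^{-1}$. On that polydisc the metric varies by a factor $e^{O(T)}$, and the supremum and $L^2$ norms differ by a factor $e^{o(T)}$. So each condition lowers the arithmetic degree by at most
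$$qT\epsilon+O\bigl(T(h^+(E)+\log(q\deg_LZ))\bigr)+o(T).$$
By (2.1), there is a non-zero $s\in\mathcal E'\otimes\overline{\mathbb Q}$ with
$$m(\operatorname{div}s)\le h(s)\ll T\Bigl(\epsilon+\frac{h^+(E)+\log(q\deg_LZ)}q\Bigr)+o(T).$$

Write $\operatorname{div}s=jZ+Z_1$, where $Z$ is not a component of $Z_1$. Then $Z_1$ has multiplicity at least $2T-j$ at each point of $\Sigma$. So
$$(2T-j)\,qZ^2\le Z_1\cdot Z\le qTZ^2,$$
which gives $j\ge T$. Thus $m(\operatorname{div}s)\ge T\,m(Z)$. Divide by $T$ and pass to the limit. ∎

*Proof of Theorem 1.2.* The Faltings height is additive, and it is bounded below on elliptic curves. So $h^+(A)\gg h^+(E)$. Inequality (4.2), with $B=E'$ and $\eta/2$ in place of $\eta$, gives
$$m(Z)\ge m_0:=c\,\frac{h^+(E)}{h^+(E')(\deg_LZ)^{\eta/2}}$$
for some $c=c(\eta)>0$.

Take $\epsilon=c'm_0$ and $q=\lceil C'h^+(E')(\deg_LZ)^\eta\rceil$. If $c'$ is small and $C'$ is large in terms of $\eta$, the conclusion of Lemma 5.1 is false. So $Z$ has fewer than $qZ^2$ smooth points with $\hat h_M\le\epsilon$. It has at most $Z^2/2+1$ singular points. Finally, $(\deg_LZ)L-M$ is nef, so $\hat h_M\le(\deg_LZ)\,\hat h_L$. The theorem follows. ∎

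## References

[AV09] F. Amoroso, E. Viada, *Small points on subvarieties of a torus*, Duke Math. J. 150 (2009).

[BLR90] S. Bosch, W. Lütkebohmert, M. Raynaud, *Néron models*, Springer, 1990.

[Bos96] J.-B. Bost, *Périodes et isogénies des variétés abéliennes sur les corps de nombres*, Astérisque 237 (1996).

[Cha89] M. Chardin, *Une majoration de la fonction de Hilbert et ses conséquences pour l'interpolation algébrique*, Bull. Soc. Math. France 117 (1989).

[Che94] W. Cherry, *Non-Archimedean analytic curves in Abelian varieties*, Math. Ann. 300 (1994).

[CP99] M. Chardin, P. Philippon, *Régularité et interpolation*, J. Algebraic Geom. 8 (1999); erratum, ibid. 11 (2002).

[CT09] A. Chambert-Loir, A. Thuillier, *Mesures de Mahler et équidistribution logarithmique*, Ann. Inst. Fourier 59 (2009).

[CVV12] S. Checcoli, F. Veneziano, E. Viada, *A sharp Bogomolov-type bound*, New York J. Math. 18 (2012); arXiv:1605.05198.

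[DP07] S. David, P. Philippon, *Minorations des hauteurs normalisées des sous-variétés des puissances des courbes elliptiques*, Int. Math. Res. Pap. (2007).

[Gal10] A. Galateau, *Une minoration du minimum essentiel sur les variétés abéliennes*, Comment. Math. Helv. 85 (2010).

[Gau06] É. Gaudron, *Formes linéaires de logarithmes effectives sur les variétés abéliennes*, Ann. Sci. École Norm. Sup. 39 (2006).

[GGK21] Z. Gao, T. Ge, L. Kühne, *The uniform Mordell–Lang conjecture*, arXiv:2105.15085.

[GM17] A. Galateau, C. Martínez, *A bound for the torsion on subvarieties of abelian varieties*, arXiv:1710.04577.

[GR13] É. Gaudron, G. Rémond, *Minima, pentes et algèbre tensorielle*, Israel J. Math. 195 (2013).

[Gub10] W. Gubler, *Non-archimedean canonical measures on abelian varieties*, Compos. Math. 146 (2010).

[LLY26] A. Lin, F. Lu, J. W. Yap, *Uniform height gaps in arbitrary characteristics*, arXiv:2610.11905.

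[Ste70] E. M. Stein, *Singular integrals and differentiability properties of functions*, Princeton, 1970.

[Ull98] E. Ullmo, *Positivité et discrétion des points algébriques des courbes*, Ann. of Math. 147 (1998).

[Wil21] R. Wilms, *Degeneration of Riemann theta functions and of the Zhang–Kawazumi invariant with applications to a uniform Bogomolov conjecture*, preprint, 2021.

[Yua08] X. Yuan, *Big line bundles over arithmetic varieties*, Invent. Math. 173 (2008).

[YZ17] X. Yuan, S.-W. Zhang, *The arithmetic Hodge index theorem for adelic line bundles*, Math. Ann. 367 (2017).

[Zha95a] S.-W. Zhang, *Positive line bundles on arithmetic varieties*, J. Amer. Math. Soc. 8 (1995).

[Zha95b] S.-W. Zhang, *Small points and adelic metrics*, J. Algebraic Geom. 4 (1995).

[Zha98] S.-W. Zhang, *Equidistribution of small points on abelian varieties*, Ann. of Math. 147 (1998).
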